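# Optimal rates and semiparametric inference in long memory LARCH models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation, from $T$ observations, of the LARCH model with volatility $\sigma_t=a+c\sum_{j\ge1}j^{d-1}X_{t-j}$, $0<d<1/2$. Beran and Schützner (2009) obtained the rate $T^{1/2-d}$ and asked how far it can be improved. We treat the unobserved past as a time-varying intercept and find a different rate for each parameter: $T/\log^2T$ for $d$, $\sqrt T$ for $c$, and $(T\log^2T)^{1/2-d}$ for $a$. For a Gaussian noise, we prove that the last two rates cannot be improved. The optimal rate for the whole parameter is therefore exactly $(T\log^2T)^{1/2-d}$.

## 1 Introduction

Squared financial returns often show correlations that decay too slowly to be summed. A standard stationary model for this behavior is the linear ARCH (LARCH) process of Robinson (1991). In the parametrization of Beran and Schützner (2009), it is defined by
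$$X_t=\sigma_t\xi_t,\qquad \sigma_t=a+c\sum_{j=1}^\infty j^{d-1}X_{t-j},\qquad t\in\mathbb Z,\tag{1.1}$$
where $0<d<1/2$ and the $\xi_t$ are i.i.d. with mean $0$ and variance $1$. Giraitis et al. (2000, 2004) constructed the stationary solution. They showed that, under a fourth moment condition, $\mathrm{Cov}(X_0^2,X_t^2)$ is of order $t^{2d-1}$.

Inference in (1.1) meets two difficulties. First, the volatility comes arbitrarily close to zero. Even with finitely many lags, this makes the Gaussian quasi-likelihood estimator inconsistent (Francq and Zakoïan, 2010), and weighted or smoothed contrasts are used instead. Second, the observations before time $1$ contribute a term of order $t^{d-1/2}$ to $\sigma_t$, which is much larger than $T^{-1/2}$.

Beran and Schützner (2009) proved $\sqrt T$-consistency for an estimator that uses the infinite past. From $X_1,\dots,X_T$ alone they reached the rate $T^{1/2-d}$, and their Section 5 poses as an open problem how far this rate can be improved. Grublytė et al. (2017) met the same limit in a quadratic version of the model. More recently, Bardet (2023, Corollaries 3.7 and 3.8) stated a central limit theorem at rate $\sqrt T$ for a contrast based on absolute values, including the long memory case.

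Our starting point is the work of Truquet (2015) on ARCH models with a time-varying intercept and constant lag coefficients. There, the intercept is eliminated by a regression with inverse volatility weights. The lag coefficients keep their rate because the lagged variables cannot be explained by functions of time. Model (1.1) is stationary, but given the presample it has exactly this semiparametric form:
$$\sigma_t=c\Big(f_t+\sum_{j=1}^{t-1}j^{d-1}X_{t-j}\Big),\qquad f_t=\frac ac+\sum_{i\ge0}(t+i)^{d-1}X_{-i}.\tag{1.2}$$
We therefore treat $f_t$ as an unknown function of time and profile it out. We then recover $a/c$ by extrapolating this function to $t=\infty$. The resulting rates are as follows.

| Parameter | Rate obtained | Optimality for a Gaussian noise |
|---|---|---|
| $d$ | $T/\log^2T$ | not proved |
| $c$ | $\sqrt T$ | optimal |
| $a$ | $(T\log^2T)^{1/2-d}$ | optimal |

This settles the question of Beran and Schützner. For the vector $(a,c,d)$, their rate can be improved by the factor $(\log T)^{1-2d}$ and by no more. For the memory parameter alone, our rate is almost the square of the one stated by Bardet (2023). Our lower bound also shows that the $\sqrt T$ statement of that paper cannot hold for the coordinate $a$.

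Section 2 defines the estimators. Section 3 gives their rates and the lower bounds. The supplementary material contains the proofs.

## 2 LARCH volatility with a time-varying intercept

### 2.1 Formulation and notations

We set $\psi_j=cj^{d-1}$, $\mathcal F_t=\sigma(\xi_s:s\le t)$ and
$$r_T=(T\log^2T)^{d-1/2},\qquad Y_t(\delta)=\sum_{j=1}^{t-1}j^{\delta-1}X_{t-j}.$$
Thus $\sigma_t=c(f_t+Y_t(d))$. Fix $\tau\in(0,1)$ and put
$$I=\{t\in\mathbb N:\tau T<t\le T\},\qquad y_t=1-t/T,\qquad k=\lceil3\tau^{-1}\log T\rceil.$$
We have $(1-x)^{d-1}=\sum_{j\ge0}\beta_j(d)x^j$, where $\beta_j(d)=\prod_{i=1}^j(1-d/i)\in[2^{-j},1]$. The intercept is therefore a power series in $y_t$:
$$f_t=\sum_{j\ge0}\gamma_jy_t^j,\qquad \gamma_j=\frac ac\mathbf 1_{j=0}+\beta_j(d)\sum_{n\ge T}n^{d-1}\Big(\frac Tn\Big)^jX_{T-n}.\tag{2.1}$$
We write $f^\circ(y)=\sum_{j<k}\gamma_jy^j$.

### 2.2 Estimator of the memory parameter

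Let $\bar d<1/2$ be an upper bound for $d$. Let $\mathcal P$ be the set of triples $(b,\delta,g)$ such that $b\in[0,2]$, $\delta\in[0,\bar d]$, and $g$ is a polynomial of degree less than $k$ with coefficients in $[-T,T]$. With $\ell(x)=\log(|x|+1/T)$, we set
$$s_t=g(y_t)+bY_t(\delta),\qquad L(b,\delta,g)=\sum_{t\in I}|\ell(X_t)-\ell(s_t)|.\tag{2.2}$$
Let $(\hat b,\hat d,\hat g)$ be a measurable minimizer of $L$ over $\mathcal P$. The intercept function is estimated by $\hat f=\hat g/\hat b$, and we write $\hat f(y)=\sum_{j<k}\hat\gamma_jy^j$. A ratio with zero denominator is set to $0$.

**Note.** Least absolute deviations on the logarithmic scale were used for GARCH models by Peng and Yao (2003). Linearizing $\ell(s_t)$ shows that (2.2) is a regression on lagged variables and functions of time, all divided by the regularized volatility. Profiling out $g$ is thus the counterpart of the weighted partial regression of Truquet (2015). The criterion is not convex, and we do not study its numerical minimization.

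### 2.3 Estimators of the scale and of the level

The scale $c$ is estimated with plug-in weights. We set $\hat S_t=\hat f(y_t)+Y_t(\hat d)$, $\nu=1/\log T$ and
$$\hat c=\left(\frac{\sum_{t\in I}W_tX_t^2}{\sum_{t\in I}W_t\hat S_t^2}\right)^{1/2},\qquad W_t=\frac1{\hat S_t^2+\nu}.$$
To estimate $a$, let $l=\lceil\varepsilon_0\log T\rceil$ for a small constant $\varepsilon_0>0$. Define the Fejér polynomial $P(x)=\sum_{j<l}p_jx^j$ by
$$P(\sin^2\phi)=\frac{\sin^2(l\phi)}{l^2\sin^2\phi}.$$
It satisfies $P(0)=1$ and $0\le P(x)\le\min\{1,1/(l^2x)\}$ on $[0,1]$. By (2.1),
$$\sum_{j<l}\frac{p_j\gamma_j}{\beta_j(d)}=\frac ac+\sum_{n\ge T}n^{d-1}P(T/n)X_{T-n}.\tag{2.3}$$
The factor $P(T/n)$ damps the unobserved past up to the distance $l^2T$. This suggests the estimator
$$\hat a=\hat c\sum_{j<l}\frac{p_j\hat\gamma_j}{\beta_j(\hat d)}.$$

## 3 Asymptotic results

### 3.1 Estimation of the memory parameter and of the intercept function

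We use two assumptions.

**A1.** $a>0$, $c>0$, $0<d\le\bar d<1/2$ and $B=\sum_{j\ge1}\psi_j^2<1$.

**A2.** The noise has a bounded, continuous and positive density on $\mathbb R$.

Under **A1**, equation (1.1) has a unique stationary, square integrable solution for which $\sigma_t$ is $\mathcal F_{t-1}$-measurable (Giraitis et al., 2000, 2004). The sample is drawn from this solution.

**Theorem 1.** *Under **A1** and **A2**, for every $\varepsilon>0$,*
$$\hat d-d=O_{\mathbb P}\Big(\frac{\log^2T}T\Big),\qquad \max_{t\in I}|\hat f(y_t)-f_t|=O_{\mathbb P}(T^{-1+\varepsilon}).$$

**Notes.**

1. No moment beyond the second is required of $X_t$ or $\xi_t$.
2. The rate comes from the zeros of the volatility. The number of dates with $|\sigma_t|\le h$ is at least of order $Th$. At many of them, a wrong value $\delta$ predicts a volatility of order at least $|\delta-d|$, whatever the function $g$. A similar mechanism governs singular models in Ibragimov and Has'minskii (1981).
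3. Beran and Schützner (2009, Remark 3) and Truquet (2014) observed that asymptotic variances can degenerate when the smoothing of the quasi-likelihood is removed. This already suggested a rate faster than $\sqrt T$.
4. We do not prove a matching lower bound for $d$.

### 3.2 Estimation of the scale and of the level

**Theorem 2.** *Assume **A1**, **A2** and $\mathbb E\xi_0^4<\infty$. Then*
$$\sqrt T(\hat c-c)\to\mathcal N\Big(0,\frac{c^2\,\mathrm{Var}(\xi_0^2)}{4(1-\tau)}\Big)$$
*in distribution. Moreover, if $\varepsilon_0$ is below a positive constant depending only on $\tau$, then*
$$\hat a-a=O_{\mathbb P}(r_T).$$

**Notes.**

1. Up to the factor $1/(1-\tau)$, the variance of $\hat c$ is that of the moment estimator available when the variables $\sigma_t/c$ are observed.
2. The tuning constants do not depend on the true parameter.

### 3.3 Optimality of the rates

Let $\mathbb P^T_{a,c,d}$ be the law of $(X_1,\dots,X_T)$, and let $\mathrm{TV}$ denote the total variation distance.

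**Theorem 3.** *Assume **A1** and $\xi_0\sim\mathcal N(0,1)$. There is a constant $C_0=C_0(c,d)$ with the following property. If $\varepsilon\in(0,1]$, $|a_T-a|\le\varepsilon a r_T$ and $|c_T-c|\le\varepsilon T^{-1/2}$, then*
$$\limsup_{T\to\infty}\mathrm{TV}\big(\mathbb P^T_{a,c,d},\mathbb P^T_{a_T,c_T,d}\big)\le C_0\varepsilon.$$

By the two-point argument, neither rate in Theorem 2 can be improved locally uniformly. For the level, uniformity can be dropped.

**Corollary 1.** *Under the assumptions of Theorem 3, fix $c$ and $d$. Let $a_T^*$ be any sequence of estimators, which may use the values of $c$ and $d$. The set of $a>0$ for which $a_T^*-a=o_{\mathbb P}(r_T)$ has Lebesgue measure zero. In particular, no estimator is $\sqrt T$-consistent for all $a$ in an interval.*

# Supplementary material

## A Auxiliary results for the proofs

The letter $C$ denotes constants that do not depend on $T$, and $\|\cdot\|_2$ is the $L^2(\mathbb P)$ norm. We often use that the $X_t$ are orthogonal with a common variance. Let $\mu$ be the median of $|\xi_0|$. Since $\mu\le\sqrt2$ and $c<1$, we have $\mu c\in(0,2]$.

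We need three classical inequalities for a polynomial $q$ of degree less than $k$ and an interval $J$ (Borwein and Erdélyi, 1995).

- *Markov:* $\sup_J|q'|\le2k^2|J|^{-1}\sup_J|q|$.
- *Remez:* if $|q|\le1$ on a subset of $J$ of measure at least $(1-s)|J|$, with $s\le1/2$, then $\sup_J|q|\le e^{Ck\sqrt s}$ for an absolute constant $C$.
- *Bernstein:* $|q(z)|\le|z+\sqrt{z^2-1}|^k\sup_{[-1,1]}|q|$ for complex $z$, with the branch for which $|z+\sqrt{z^2-1}|\ge1$.

In this section, **A1** and **A2** hold.

**Lemma 1.**

1. *$\mathbb P(\sigma_0=0)=0$.*
2. *$\sup_j\|\gamma_j\|_2\le C$ and $\max_{t\in I}|f_t-f^\circ(y_t)|=O_{\mathbb P}(T^{-3})$.*
3. *Let $G_t=\sup_{0\le\delta\le\bar d}|\partial_\delta Y_t(\delta)|$, and define $H_t$ in the same way with the sum restricted to $j\ge3$. Then $\|G_t\|_2+\|H_t\|_2\le C$.*

**Proof of Lemma 1.**

1. The variable $\sigma_t-c\sigma_{t-1}\xi_{t-1}$ is $\mathcal F_{t-2}$-measurable and the noise has no atoms. Hence, almost surely, $\sigma_t=0$ implies $\sigma_{t-1}=0$. By iteration it implies $X_s=0$ for all $s<t$, and then $\sigma_t=a$, a contradiction.
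2. The first bound follows from (2.1). The remainder is at most $\sum_{j\ge k}|\gamma_j|(1-\tau)^j$, whose mean is $O(e^{-\tau k})$.
3. Apply $\sup|\phi|\le|\phi(0)|+\int_0^{\bar d}|\phi'|$ and use $\sum_jj^{2\bar d-2}\log^4j<\infty$. $\square$

**Lemma 2.** *There are $\lambda,\kappa_0>0$ such that, for every $\mathcal F_{t-1}$-measurable $s$, with $u=\ell(s)-\ell(\mu\sigma_t)$,*
$$\mathbb E\Big[e^{-\lambda\{|\ell(X_t)-\ell(s)|-|\ell(X_t)-\ell(\mu\sigma_t)|\}}\,\Big|\,\mathcal F_{t-1}\Big]\le e^{-\kappa_0\mathbf 1_{|u|\ge1}}.$$

**Proof of Lemma 2.** Put $Z=\log(|\xi_t|/\mu)$. The variable $\ell(X_t)-\ell(\mu\sigma_t)$ lies between $0$ and $Z$. The function $x\mapsto|x-u|-|x|$ does not increase as $x$ moves away from $0$ in either direction. The term in braces is therefore at least $D=|Z-u|-|Z|$. We may treat $u$ as fixed.

Since the density is bounded and $\mathbb E\xi_0^2=1$, the number $U=1+4\log\mathbb Ee^{|Z|/2}$ is finite. We have $D\ge|u|-2|Z|$. For $|u|>U$ and $\lambda\le1/4$, Jensen's inequality then gives $\mathbb Ee^{-\lambda D}\le e^{-\lambda}$.

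The variable $Z$ has median $0$ and a density bounded below on $[-U,U]$. For $|u|\le U$, this gives $\mathbb ED\ge c_1u^2$ with $c_1>0$. Also $|D|\le|u|$. If $\lambda\le\min(1/U,c_1/2)$, then
$$\mathbb Ee^{-\lambda D}\le1-\lambda c_1u^2+\lambda^2u^2\le1-\lambda c_1u^2/2.\qquad\square$$

The next lemma plays the role of the nonsingularity of the partial regression matrix in Truquet (2015). For $(b,\delta,g)\in\mathcal P$, set
$$\Delta_t=s_t-\frac bc\sigma_t=g(y_t)-bf_t+b\{Y_t(\delta)-Y_t(d)\},\qquad e_t=b|\delta-d|+|g(y_t)-bf_t|.$$
Note that $e_t$ is $\mathcal F_0$-measurable. For $M\ge1$, let $A_t\in\mathcal F_{t-3}$ be the event on which
$$M^{-1}\le|\sigma_{t-2}|\le M,\quad|\sigma_{t-1}-cX_{t-2}|\le M,\quad|\sigma_t-cX_{t-1}-\psi_2X_{t-2}|\le M,\quad H_t\le M.$$

**Lemma 3.** *For every $M$ there is $\kappa_1>0$ such that, for all $t\ge3$, $h\in(0,1]$ and $(b,\delta,g)\in\mathcal P$,*
$$\mathbb P\big(|\sigma_t|\le h,\ |\Delta_t|\ge\kappa_1e_t\,\big|\,\mathcal F_{t-3}\big)\ge\kappa_1h\quad\text{on }A_t.$$

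**Proof of Lemma 3.** Constants may depend on $M$. The first lag cancels in $Y_t(\delta)-Y_t(d)$. Hence $\Delta_t=\upsilon X_{t-2}+\omega$, where $\upsilon=b(2^{\delta-1}-2^{d-1})$ and $\omega$ is $\mathcal F_{t-3}$-measurable. We have
$$|\upsilon|\ge b|\delta-d|/3,\qquad|\omega-g(y_t)+bf_t|\le b|\delta-d|H_t.$$
Thus $e_t\le C(|\upsilon|+|\omega|)$ on $A_t$.

Put $x_0=(M+1)/c$, $J_1=[x_0,x_0+1]$ and $J_2=[x_0+3,x_0+4]$. If $|\upsilon x+\omega|\le z$ at one point of each interval, then $|\upsilon|\le z$ and $|\omega|\le(x_0+2)z$. Therefore $|\upsilon x+\omega|\ge e_t/C$ throughout at least one of the two intervals.

By **A2**, on $A_t$, the variable $X_{t-2}=\sigma_{t-2}\xi_{t-2}$ falls in that interval with conditional probability at least $1/C$. When it does, $1\le\sigma_{t-1}\le C$ and $|\sigma_t-c\sigma_{t-1}\xi_{t-1}|\le C$. The density of $\sigma_t$ given $\mathcal F_{t-2}$ is then at least $1/C$ on $[-1,1]$. $\square$

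## B Proof of Theorem 1

**1. Reduction to a grid.** Put $L_0=\sum_{t\in I}|\ell(X_t)-\ell(\mu\sigma_t)|$. With probability tending to one, $(\mu c,d,\mu cf^\circ)$ belongs to $\mathcal P$. Since $\ell$ is $T$-Lipschitz, Lemma 1 gives $\min_{\mathcal P}L\le L_0+o_{\mathbb P}(1)$.

Take a grid of mesh $T^{-6}$ in the $k+2$ coordinates of $\mathcal P$. It has at most $e^\Lambda$ points, with $\Lambda=C\log^2T$. On the event $\sum_{t=1}^T|X_t|\le T^2$, whose probability tends to one, rounding to the grid changes each $s_t$ by $O(T^{-4})$.

Let $(b,\delta,g)$ be the rounded estimator. Then $L(b,\delta,g)\le L_0+1$ with probability tending to one. It suffices to prove the bounds below for this triple.

**2. Few dates are badly fitted.** Put $u_t=\ell(s_t)-\ell(\mu\sigma_t)$. By Lemma 2, at each fixed grid point,
$$\mathbb E\exp\big(\kappa_0\#\{t\in I:|u_t|\ge1\}-\lambda(L-L_0)\big)\le1.$$
With probability at least $1-e^{-\Lambda}$, the exponent is at most $2\Lambda$ at all grid points. Hence, with probability tending to one, the rounded estimator satisfies
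$$\#\{t\in I:|u_t|\ge1\}\le C_1\Lambda.\tag{B.1}$$

**3. A wrong parameter fits many dates badly.** Fix $\eta\in(0,(1-\tau)/10)$. By Lemma 1, we can choose $M$ so that each event
$$A_t^+=A_t\cap\{|\sigma_t|\ge1/M,\ G_t\le M\}$$
has probability at least $1-\eta^2$. With probability at least $1-\eta$, it then fails for at most $\eta T$ dates of $I$.

Put $K=(9+2/c)/\kappa_1$ and let $h\in[1/T,1]$. For a fixed grid point, define
$$\mathcal S=\{t\in I:A_t\text{ holds and }e_t>Kh\},\qquad w_t=\mathbf 1\{t\in\mathcal S,\ |\sigma_t|\le h,\ |\Delta_t|\ge\kappa_1e_t\}.$$
If $w_t=1$, then $|s_t|\ge9h$ and $\mu|\sigma_t|+1/T\le3h$, so that $u_t\ge1$. Lemma 3 gives
$$\mathbb E[e^{-w_t}\mid\mathcal F_{t-3}]\le\exp(-\kappa_1h\mathbf 1_{t\in\mathcal S}/2).$$
We iterate this inequality along each residue class modulo $3$ and take a union bound as in step 2. With probability tending to one, all grid points satisfy
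$$\kappa_1h\,\#\mathcal S/2\le\sum_{t\in I}w_t+6\Lambda.$$
Choose $h=2(C_1+6)\Lambda/(\kappa_1\eta T)$. By (B.1), $\#\mathcal S\le\eta T$ at the rounded estimator. Thus, for large $T$ and with probability at least $1-2\eta$, the set
$$I'=\{t\in I:A_t^+\text{ holds},\ e_t\le Kh,\ |u_t|<1\}$$
misses at most $3\eta T$ points of $I$.

**4. Conclusion.** Take any $t\in I'$. Then $|\Delta_t|\le Me_t=O(h)$, and $|u_t|<1$ gives
$$b|\sigma_t|/c+O(h)\ge\mu|\sigma_t|/e.$$
Since $|\sigma_t|\ge1/M$, we get $b\ge\mu c/3$ for large $T$. The inequality $e_t\le Kh$ now yields $|\delta-d|\le Ch$. This proves the first assertion.

By Lemma 1, outside an event of vanishing probability, the polynomial $q=g/b-f^\circ$ satisfies $|q(y_t)|\le Ch$ for all $t\in I'$. The set $\{y\in[0,1-\tau]:|q(y)|\le Ch\}$ has at most $k$ components. Its measure is therefore at least $(\#I'-k)/T\ge1-\tau-4\eta$. The Remez inequality gives $\sup_{[0,1-\tau]}|q|\le ChT^{C_2\sqrt\eta}$, where $C_2$ depends only on $\tau$. Since $\eta$ is arbitrary,
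$$\sup_{[0,1-\tau]}|\hat f-f^\circ|=O_{\mathbb P}(T^{-1+\varepsilon})\quad\text{for every }\varepsilon>0.\tag{B.2}$$
Lemma 1 completes the proof. $\square$

## C Proof of Theorem 2

**1. The scale.** Put $S_t=\sigma_t/c$, $\omega_t=S_t^2/(S_t^2+\nu)$ and $z_t=|\hat S_t-S_t|/\sqrt\nu$. By Theorem 1, $z_t\le(1+G_t)O_{\mathbb P}(T^{-3/4})$ uniformly in $t\in I$. Lemma 1 then gives
$$\max_{t\in I}z_t=o_{\mathbb P}(1),\qquad\sum_{t\in I}z_t(1+\xi_t^2)=o_{\mathbb P}(\sqrt T).$$
The map $x\mapsto\log(x^2+\nu)$ is $\nu^{-1/2}$-Lipschitz. When $z_t\le1$, it follows that
$$|W_tX_t^2-c^2\omega_t\xi_t^2|\le Cz_t\xi_t^2,\qquad|W_t\hat S_t^2-\omega_t|\le Cz_t.$$
The variable $\omega_t$ is $\mathcal F_{t-1}$-measurable, and $\mathbb E(1-\omega_0)^2\to0$ by Lemma 1. Therefore
$$\hat c^2-c^2=\frac{c^2}{\#I}\sum_{t\in I}(\xi_t^2-1)+o_{\mathbb P}(T^{-1/2}).$$
The central limit theorem and the delta method give the first assertion.

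**2. The level.** The second term on the right of (2.3) has variance at most
$$C\sum_{n\ge T}n^{2d-2}\min\Big\{1,\frac{n^2}{l^4T^2}\Big\}\le C(l^2T)^{2d-1}\le Cr_T^2.$$
It remains to replace $\gamma_j$ and $d$ by their estimates. The Bernstein inequality and Cauchy's formula give $|p_j|\le7^l$. Applied on the circle of radius $\rho\le1$, they also give
$$|\hat\gamma_j-\gamma_j|\le\rho^{-j}e^{C_3k\sqrt\rho}\sup_{[0,1-\tau]}|\hat f-f^\circ|,$$
where $C_3$ depends only on $\tau$. Choose $\rho$ so that $e^{C_3k\sqrt\rho}=O(T^{1/8})$. Then choose $\varepsilon_0\le1$ so that $(14/\rho)^l=O(T^{1/8})$.

On $[0,1/2]$ we have $1/\beta_j\le2^j$ and $|(1/\beta_j)'|\le2j2^j$. Using (B.2), Theorem 1 and Lemma 1, we obtain, for every $\varepsilon>0$,
$$\sum_{j<l}p_j\Big(\frac{\hat\gamma_j}{\beta_j(\hat d)}-\frac{\gamma_j}{\beta_j(d)}\Big)=O_{\mathbb P}(T^{-3/4+\varepsilon}).$$
Since $\hat c-c=O_{\mathbb P}(T^{-1/2})$ and $T^{-1/2}=o(r_T)$, the result follows. $\square$

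## D Auxiliary results for the proof of Theorem 3

From now on the noise is standard Gaussian. The solution of (1.1) is proportional to $a$, so we take $a=1$. Constants depend only on $(c,d)$.

### D.1 Small values of the volatility

The proof of the next lemma follows the classical passage from a reverse Hölder inequality to a negative moment (see Kazamaki, 1994).

**Lemma 4.** *There is $p\in(0,1]$ such that $\mathbb P(|\sigma_0|\le x)\le Cx^p$ for all $x>0$.*

**Proof of Lemma 4.** Write $\xi_t=\mathcal W_t-\mathcal W_{t-1}$ for a two-sided Brownian motion $\mathcal W$. Let $\mathcal G_u$ be generated by its increments before time $u$. The martingale $Q_u=\mathbb E[\sigma_0^2\mid\mathcal G_u]$ is continuous. It tends to $\mathbb E\sigma_0^2$ as $u\to-\infty$, and $Q_{-1}=\sigma_0^2$.

Choose $q>2$ so close to $2$ that $K=(q-1)\|\xi_0\|_q^2$ satisfies $KB<1$. We first show that
$$\mathbb E[|\sigma_0|^q\mid\mathcal G_u]^{2/q}\le CQ_u.\tag{D.1}$$
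Let $s\le-1$ be an integer and $s-1\le u<s$. For $r>s$,
$$\sigma_r=m_r+\psi_{r-s}\sigma_s(\mathcal W_s-\mathcal W_u)+\sum_{s<i<r}\psi_{r-i}\sigma_i\xi_i,$$
where $m_r$ is $\mathcal G_u$-measurable. Put $v_r=m_r^2+\psi_{r-s}^2\sigma_s^2(s-u)$. By orthogonality, $\mathbb E[\sigma_r^2\mid\mathcal G_u]\ge v_r$, and so
$$Q_u\ge v_0+\sum_{s<r<0}\psi_{-r}^2v_r.$$

We use the inequality $\|U+V\|_q^2\le\|U\|_q^2+(q-1)\|V\|_q^2$, valid when $\mathbb E[V\mid U]=0$ (Rio, 2009). For $n_r=\mathbb E[|\sigma_r|^q\mid\mathcal G_u]^{2/q}$, it gives
$$n_r\le Kv_r+K\sum_{s<i<r}\psi_{r-i}^2n_i.$$
If $n$ positive integers sum to $j$, one of them is at least $j/n$. The $n$-fold convolution of $(\psi_i^2)$ at $j$ is thus at most $n^3B^{n-1}\psi_j^2$. Iterating the last display and using $KB<1$, we get
$$n_0\le C\Big(v_0+\sum_{s<r<0}\psi_{-r}^2v_r\Big).$$
This proves (D.1). Truncating $|\sigma_0|^q$ and letting $u\to-\infty$ shows that $\mathbb E|\sigma_0|^q<\infty$. Both sides of (D.1) are then continuous in $u$, so it also holds at stopping times.

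For $n\ge1$, let $\tau_n$ be the first time at which $Q_u=2^{-n}\mathbb E\sigma_0^2$. On $\{\tau_n<\infty\}$, split $\sigma_0^2$ according to whether $\tau_{n+1}$ is finite. Optional stopping, Hölder's inequality and (D.1) give
$$Q_{\tau_n}\le\tfrac12Q_{\tau_n}+CQ_{\tau_n}\mathbb P(\tau_{n+1}=\infty\mid\mathcal G_{\tau_n})^{1-2/q}.$$
The conditional probability is therefore at least some $\pi_0>0$. Hence
$$\mathbb P(\sigma_0^2\le2^{-n}\mathbb E\sigma_0^2)\le\mathbb P(\tau_n<\infty)\le(1-\pi_0)^{n-1}.\qquad\square$$

### D.2 A low-dimensional summary of the past

Put $\kappa=1/2-d$. Fix $\zeta\in(0,\kappa p/4)$ and $A>1+2/p$. In the rest of the paper, we take
$$m=\lceil T^\zeta\rceil,\qquad k=\lceil2A\log T\rceil.$$
We work in $\ell^2(\{s\le-m\})$. For $t>-m$, set
$$\chi_t=\big((t-s)^{d-1}\big)_{s\le-m},\qquad F_t=\frac1c+\sum_{s\le-m}\chi_t(s)X_s.$$

Consider the blocks $\{s:n\le-s<2n\}$, where $n=m,2m,4m,\dots$ and $n\le T^{A/\kappa}$. On each block, take an orthonormal basis of the polynomials of degree less than $k$. This gives orthonormal sequences $\varphi_1,\dots,\varphi_N$, with $k\le N\le C\log^2T$.

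Let $n_i$ be the length of the block of $\varphi_i$. By the Markov inequality, $|\varphi_i|$ exceeds half its maximum on at least $n_i/(8k^2)$ integers when $T$ is large. Hence
$$\max_s|\varphi_i(s)|\le Ckn_i^{-1/2}.\tag{D.2}$$
Let $\Pi$ be the projection on the span of the $\varphi_i$. We set
$$\alpha_t=(\langle\chi_t,\varphi_i\rangle)_{i\le N},\qquad V=\Big(\sum_s\varphi_i(s)X_s\Big)_{i\le N}.$$
A vector of $\mathbb R^N$ is called *remote* if its coordinates vanish whenever $n_i\le T$.

The next lemma shows that the remote past can imitate a constant over the whole sample.

**Lemma 5.** *For large $T$, there is a remote vector $w$ with $|w|\le C/r_T$ such that, for $1\le t\le T$,*
$$\|\chi_t-\Pi\chi_t\|\le CT^{-A},\qquad|\alpha_t\cdot w-1|\le CT^{-A}/r_T.$$

**Proof of Lemma 5.** On a block of length $n$, expand $\chi_t(s)$ in powers of $(2n+s)/(t+2n)\in(0,1/2]$. The remainder after $k$ terms is at most $2^{1-k}(2n)^{d-1}$. The part of $\chi_t$ beyond the last block has norm $O(T^{-A})$. Since $2^{-k}\le T^{-A}$, the first bound follows.

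For a polynomial $R$ of degree less than $k$, put $\mathcal I(R)=\int_0^1R(x)^2x^{-2d}dx$. The orthonormal Jacobi polynomials $R_j$ for this weight satisfy
$$R_j(0)^2=(2j+1-2d)\binom{j-2d}j^2\le C(j+1)^{1-4d}$$
(Szegő, 1975, (4.1.1) and (4.3.3)). By the Cauchy–Schwarz inequality,
$$R(0)^2\le Ck^{2-4d}\mathcal I(R).\tag{D.3}$$
The expansion in Legendre polynomials gives in the same way $\sup_{[0,1]}R^2\le k^2\int_0^1R^2\le k^2\mathcal I(R)$.

Put $x_j=2T/j$ for $j\ge2T$. The interval $[x_{j+1},x_j]$ has length at most $1/(2T)$, and its mass under $x^{-2d}dx$ is at most $CT^{1-2d}j^{2d-2}$. The Markov inequality yields
$$\mathcal I(R)\le CT^{1-2d}\sum_{j\ge2T}j^{2d-2}R(x_j)^2+Ck^6T^{-2}\mathcal I(R).$$
For large $T$, the last term is absorbed by the left side. Together with (D.3), this gives
$$R(0)^2\le Cr_T^{-2}\sum_{j\ge2T}j^{2d-2}R(x_j)^2.$$
By the Riesz representation theorem, there is a sequence $\eta$, supported on $\{s\le-2T\}$, such that $\|\eta\|\le C/r_T$ and
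$$\sum_{j\ge2T}\eta(-j)j^{d-1}R(x_j)=R(0)\quad\text{for all such }R.$$

Now $\chi_t(-j)=j^{d-1}(1+tx_j/(2T))^{d-1}$. On $[0,1]$, the function $(1+tx/(2T))^{d-1}$ is within $2^{1-k}$ of its Taylor polynomial of degree $k-1$, which equals $1$ at $0$. Thus $|\langle\chi_t,\eta\rangle-1|\le CT^{-A}/r_T$.

Take $w=(\langle\eta,\varphi_i\rangle)_{i\le N}$. This vector is remote, $|w|\le\|\eta\|$, and $\alpha_t\cdot w=\langle\Pi\chi_t,\eta\rangle$. The first bound of the lemma now gives the second. $\square$

### D.3 Effect of a shift of the noise

We regard $V$ and $F_t$ as functions of $\xi=(\xi_s)_{s\le-m}$. Let $\tilde V$ and $\tilde F_t$ be the same functions for parameters $(\tilde a,\tilde c,d)$, where $|\tilde a-1|\le r_T$ and $|\tilde c-c|\le T^{-1/2}$. The constant term of $\tilde F_t$ is $\tilde a/\tilde c$. For $z\in\mathbb R^N$, put $\theta_z=\sum_iz_i\varphi_i$.

**Lemma 6.** *The following bounds are uniform in $-m<t\le0$ and in $(\tilde a,\tilde c)$.*

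1. *The variables*
$$\sup_{|z|\le4N}\|\nabla_z\tilde V(\xi+\theta_z)-\mathrm{Id}\|\quad\text{and}\quad\sup_{|z|\le4N}|\nabla_z\tilde F_t(\xi+\theta_z)|$$
*have $L^2$ norm at most $m^{-\kappa}T^{o(1)}$.*
2. *If $v$ is deterministic and remote, with $|v|\le N$, then*
$$\tilde V(\xi+\theta_v)-V(\xi)-v\quad\text{and}\quad\tilde F_t(\xi+\theta_v)-F_t(\xi)$$
*have $L^2$ norm at most $T^{-\kappa+o(1)}$.*

**Proof of Lemma 6.** The shift has finite support, so the shifted solution is a polynomial in $z$. We index its terms by words $\mathbf i=(i_1,\dots,i_j)$, and write $\mathbf i^-$ for the word without its last letter.

Let $\sigma^\emptyset=\tilde\sigma$ be the unshifted volatility with parameters $(\tilde a,\tilde c,d)$. For a nonempty word, define
$$X_s^{\mathbf i}=\sigma_s^{\mathbf i}\xi_s+\sigma_s^{\mathbf i^-}\varphi_{i_j}(s),\qquad\sigma_t^{\mathbf i}=\tilde c\sum_{s<t}(t-s)^{d-1}X_s^{\mathbf i},$$
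both being zero before the earliest block. By induction on $t$, the shifted volatility equals the finite sum $\sum_{\mathbf i}\sigma_t^{\mathbf i}z_{i_1}\cdots z_{i_j}$.

Put $M_{\mathbf i}=\sup_{t\le0}\|\sigma_t^{\mathbf i}\|_2$. By (D.2), $\sum_{s<t}(t-s)^{d-1}|\varphi_i(s)|\le Ckn_i^{-\kappa}$. Orthogonality of the terms $\sigma_s^{\mathbf i}\xi_s$ then gives
$$M_{\mathbf i}\le(\tilde c/c)\sqrt B\,M_{\mathbf i}+Ckn_{i_j}^{-\kappa}M_{\mathbf i^-}.$$
Since $B<1$, we obtain $M_{\mathbf i}\le C\epsilon_{i_1}\cdots\epsilon_{i_j}$, where $\epsilon_i=Ckn_i^{-\kappa}$. The coefficient of $\mathbf i$ in $\tilde F_t$ obeys the same bound.

The coefficient of $\mathbf i$ in the $i$-th coordinate of $\tilde V$ is
$$\sum_s\varphi_i(s)\sigma_s^{\mathbf i}\xi_s+\sum_s\varphi_i(s)\varphi_{i_j}(s)\sigma_s^{\mathbf i^-}.$$
For $j\ge2$, its $L^2$ norm is at most $M_{\mathbf i}+M_{\mathbf i^-}\le C\epsilon_{i_1}\cdots\epsilon_{i_{j-1}}$.

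For $j=1$, the first sum has norm at most $C\epsilon_{i_1}$, and the second has mean $\tilde a\mathbf 1_{i=i_1}$. We have $|\mathrm{Cov}(\tilde\sigma_s,\tilde\sigma_{s'})|\le C(1+|s-s'|)^{2d-1}$. By (D.2), the standard deviation of the second sum is therefore at most $Ck^2n_{i_1}^{-\kappa}$.

There are $N^j$ words of length $j$, and $k$ and $N$ are bounded by powers of $\log T$. Summing the absolute values of the coefficients proves point 1.

For remote $v$, only letters with $n_i>T$ occur. The same summation proves point 2 with $\tilde V(\xi)$ and $\tilde F_t(\xi)$ in place of $V(\xi)$ and $F_t(\xi)$. Finally, subtracting the two versions of (1.1) gives
$$(1-\sqrt B)\|\tilde\sigma_0-\sigma_0\|_2\le C(|\tilde a-1|+|\tilde c-c|).$$
Hence $\tilde V(\xi)-V(\xi)$ and $\tilde F_t(\xi)-F_t(\xi)$ have norm at most $T^{-\kappa+o(1)}$. $\square$

## E Proof of Theorem 3

Take $(\tilde a,\tilde c)=(a_T,c_T)$ and set
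$$v=-\Big(\frac{\tilde a}{\tilde c}-\frac1c\Big)w,$$
with $w$ from Lemma 5. This vector is remote and $|v|\le C\varepsilon$. We will modify the past noise so that the two parameter values produce almost the same intercept function.

**1. Modification of the noise.** Let $Z=(\sum_s\varphi_i(s)\xi_s)_{i\le N}$ and $\xi^\perp=\xi-\theta_Z$. The vector $Z$ is standard Gaussian and independent of $\xi^\perp$, and $\mathbb P(|Z|\le N)\to1$. Put
$$\Phi(z)=V(\xi^\perp+\theta_z),\qquad\tilde\Phi(z)=\tilde V(\xi^\perp+\theta_z).$$
Let $\mathcal E$ be the event, determined by $\xi^\perp$, on which:

- the Jacobians of $\Phi$ and $\tilde\Phi$ are within $N^{-3}$ of the identity on $\{|z|\le3N\}$;
- $|\Phi(0)-\tilde\Phi(0)|\le1/N$.

By Lemma 6, which also applies to $V$, the first condition has probability tending to one. When it holds and $|Z|\le N$, we have $|\Phi(0)-\tilde\Phi(0)|\le|V(\xi)-\tilde V(\xi)|+2N^{-2}$. Hence $\mathbb P(\mathcal E)\to1$.

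On $\mathcal E$, the map $\Phi$ is injective on $\{|z|\le3N\}$. By the contraction principle, every point $\Phi(0)+y$ with $|y|\le2N$ has a preimage $z$ in this ball, and $|z-y|\le3N^{-2}$. The Jacobian determinant is $1+O(N^{-2})$.

By a change of variables, the conditional law of $\Phi(Z)-\Phi(0)$ dominates $1-O(1/N)$ times the standard Gaussian law on $\{|y|\le2N\}$. It is thus within $o(1)$ of that law in total variation. The same holds for $\tilde\Phi$. Consequently, on $\mathcal E$, the conditional laws of $\Phi(Z)+v$ and $\tilde\Phi(Z)$ are at distance at most $|v|+o(1)$.

Let $\Gamma(y)$ be the solution of $\tilde\Phi(z)=y$ in $\{|z|\le3N\}$ if there is one, and $0$ otherwise. Put $Z^*=\Gamma(\Phi(Z)+v)$ on $\mathcal E$ and $Z^*=Z$ elsewhere. Define $\xi^*=\xi^\perp+\theta_{Z^*}$. On $\mathcal E\cap\{|Z|\le N\}$ we have $\Gamma(\tilde\Phi(Z))=Z$, so
$$\mathrm{TV}(\text{law of }\xi^*,\ \text{law of }\xi)\le C\varepsilon+o(1).\tag{E.1}$$
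On the same event, $|\Phi(Z)+v-\tilde\Phi(0)|\le2N$ for large $T$. Therefore
$$\tilde V(\xi^*)=V(\xi)+v.\tag{E.2}$$

**2. The intercepts for $1\le t\le T$.** By Lemma 5 and Chebyshev's inequality, with probability tending to one,
$$\max_{1\le t\le T}|F_t(\xi)-1/c-\alpha_t\cdot V(\xi)|\le T^{1-A}.$$
The same bound holds for $\tilde F_t(\xi)-\tilde a/\tilde c-\alpha_t\cdot\tilde V(\xi)$. By (E.1), it also holds at $\xi^*$, outside an event of probability $C\varepsilon+o(1)$. By (E.2) and Lemma 5,
$$\frac{\tilde a}{\tilde c}+\alpha_t\cdot\tilde V(\xi^*)-\frac1c-\alpha_t\cdot V(\xi)=\Big(\frac{\tilde a}{\tilde c}-\frac1c\Big)(1-\alpha_t\cdot w)=O(T^{-A}).$$
Outside an event of probability $C\varepsilon+o(1)$, we thus have
$$\max_{1\le t\le T}|\tilde F_t(\xi^*)-F_t(\xi)|\le CT^{1-A}.\tag{E.3}$$

**3. The intercepts for $-m<t\le0$.** On $\mathcal E\cap\{|Z|\le N\}$,
$$|Z^*-Z-v|\le2|\tilde\Phi(Z^*)-\tilde\Phi(Z+v)|=2|V(\xi)+v-\tilde V(\xi+\theta_v)|.$$
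By Lemma 6, this is $O_{\mathbb P}(T^{-\kappa+o(1)})$. Compare $\tilde F_t(\xi^*)$ with $\tilde F_t(\xi+\theta_v)$ using point 1 of Lemma 6, and the latter with $F_t(\xi)$ using point 2. Taking the maximum over $t$ costs at most a factor $m$, and $\zeta<\kappa/4$. Hence, with probability tending to one,
$$\max_{-m<t\le0}|\tilde F_t(\xi^*)-F_t(\xi)|\le T^{-\kappa/2}.\tag{E.4}$$

**4. The laws of the observations.** For a vector $F=(F_t)_{-m<t\le T}$, let $\mathcal K_c(F)$ be the law of the path generated, with fresh Gaussian noise, by
$$X_t=c\Big(F_t+\sum_{-m<s<t}(t-s)^{d-1}X_s\Big)\xi_t,\qquad-m<t\le T.$$
The laws of this enlarged sample under the two parameters are $\mathbb E\mathcal K_c(F(\xi))$ and $\mathbb E\mathcal K_{\tilde c}(\tilde F(\xi))$. We pass from the first to the second in three moves.

First, replace $F(\xi)$ by $\tilde F(\xi^*)$. We couple the two paths date by date, using
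$$\mathrm{TV}\big(\mathcal N(0,\sigma^2),\mathcal N(0,(\sigma+x)^2)\big)\le\min\{1,C|x|/|\sigma|\}.$$
As long as the paths agree, their volatilities differ only through the intercepts. The first path has the stationary law, and Lemma 4 gives $\mathbb E\min\{1,x/|\sigma_t|\}\le Cx^{p/2}$ for $0<x\le1$. By (E.3) and (E.4), the total variation cost is at most
$$C\varepsilon+o(1)+CmT^{-\kappa p/4}+CT^{1+(1-A)p/2}.$$
The last two terms tend to zero by the choice of $\zeta$ and $A$.

Second, replace $\mathcal K_c$ by $\mathcal K_{\tilde c}$. For a given history, each volatility is multiplied by $\tilde c/c$. The Kullback–Leibler divergence is thus at most $C(T+m)(\tilde c-c)^2\le C\varepsilon^2$. By Pinsker's inequality, the cost is at most $C\varepsilon$.

Third, replace $\xi^*$ by $\xi$. By (E.1), the cost is at most $C\varepsilon+o(1)$.

Since $(X_1,\dots,X_T)$ is part of the enlarged sample, the theorem follows. $\square$

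## F Proof of Corollary 1

Choose $\varepsilon\in(0,1]$ with $C_0\varepsilon<1/2$. Put $h_T=\log(1+\varepsilon r_T)$ and
$$\pi_T(x)=\mathbb P^T_{e^x,c,d}\big(|a_T^*-e^x|\ge\varepsilon r_Te^x/4\big).$$
By scaling, the total variation distance between the laws at $a=e^x$ and $a=e^{x+h_T}$ does not depend on $x$. By Theorem 3, it is at most $1/2$ for large $T$. The events on which the estimator succeeds at these two values are disjoint. Hence
$$\pi_T(x)+\pi_T(x+h_T)\ge1/2\quad\text{for all }x.$$
Let $E$ be a bounded measurable set on which $\pi_T\to0$. Integration over $E$ gives
$$|E|/2\le2\int_E\pi_T(x)\,dx+|(E+h_T)\setminus E|.$$
The right side tends to zero, by dominated convergence and by continuity of translations in $L^1$. Thus $|E|=0$. The last assertion follows from $T^{-1/2}=o(r_T)$. $\square$
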